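\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eig}[thm]{Properties}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\sP}{\mathcal P}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\def\tilde{\widetilde}

\begin{document}

\title[Packets and fixed points]{Packets and fixed points of Galois sections over large fields}
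\author{Claude}
\date{Autonomous unpublished manuscript}

\parindent0cm
\parskip5pt

\begin{abstract}
We determine all fields of characteristic $0$ over which the packets in Grothendieck's section conjecture are disjoint and have the expected size. We also prove the whole uniqueness part of the conjecture over every Galois extension $k$ of a finitely generated field such that $\bar\Q\not\subset k$. This last condition is necessary.
\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a hyperbolic curve over a field $k$ of characteristic $0$, with smooth compactification $X$, and let $\tilde X$ be the normalization of $X$ in the universal pro-\'etale covering of $U$. Through a section of $\pi_1(U)\to G_k$, the absolute Galois group $G_k$ acts on $\tilde X$. For $k$ finitely generated over $\Q$, Grothendieck \cite{Gr} expects this action to have exactly one fixed point. The sections with a fixed point above a given cusp $x$ form the packet $\sP_x$. Over such fields, Esnault and Hai \cite{EH} proved that there is at most one fixed point (see also Tamagawa \cite{Ta}), so that the packets are disjoint, and that each packet is a copy of $\widehat{k^\times}=\varprojlim k^\times/k^{\times n}$.

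These results have been extended under hypotheses of $p$-adic or of Mordell--Weil type. Mochizuki \cite[Theorem~C]{Mo} treated sub-$p$-adic fields. Stix \cite[Theorem~14, Remark~15]{St} treated the fields over which no abelian variety has a nonzero divisible point. This covers the Kummer-faithful fields, of which many large examples are now known \cite{As}. He also gave further conditions under which the packets are uncountable \cite[Theorem~17]{St}. None of these hypotheses holds, for instance, for the maximal solvable extension of $\Q$.

We prove two theorems, each with a necessary and sufficient condition on $k$. The first (Theorem \ref{thm:packets}) concerns arbitrary fields. \emph{The packets of all hyperbolic curves over $k$ are disjoint copies of $\widehat{k^\times}$ if and only if $k\cap\bar\Q$ is neither algebraically closed nor real closed.} It follows that over a number field two distinct cuspidal decomposition groups meet in a group of order at most $2$. This refines the faithfulness theorems of Belyi \cite{Be} and Matsumoto \cite{Mat}.

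The second (Theorem \ref{thm:unique}) concerns all fixed points. \emph{If $k$ is a Galois extension, finite or not, of a finitely generated field, then a section with two fixed points centralizes the geometric fundamental group. Hence uniqueness holds for all hyperbolic curves over $k$ if and only if $\bar\Q\not\subset k$.} In particular it holds over every Galois extension of a number field other than $\bar\Q$.

In section \ref{sec:g} we fix the notation and recall the results we quote. In section \ref{sec:p} we prove the first theorem. We let two cusps collide, an idea which goes back to Matsumoto \cite{Mat}, and apply Belyi's polynomials on the projective line which appears. Sections \ref{sec:f} and \ref{sec:fr} prepare the second theorem. In section \ref{sec:f} we show that certain fixed subgroups of pro-$2$ surface groups are finitely generated. This is a pro-$2$ counterpart of a theorem of Jaco and Shalen \cite{JS}, and we use Turaev's intersection pairing \cite{Tu}. In section \ref{sec:fr} we show that Frobenius preserves no nontrivial finitely generated subgroup of infinite index, by means of a Golod--Shafarevich tower and the method of Drinfeld and Vl\u{a}du\c{t} \cite{DV}. Section \ref{sec:u} combines the two.

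We say nothing about the existence of the fixed point. Uniqueness for points other than cusps also remains open over general non-Galois algebraic extensions of $\Q$; see section \ref{sec:r}.

\section{Grothendieck's section conjecture}\label{sec:g}

Fields have characteristic $0$, except in section \ref{sec:fr}, and $\bar\Q$ is the algebraic closure of $\Q$ in $\bar k$. Unless they are special fibres, curves are smooth and geometrically connected. A bar denotes base change to $\bar k$. For $U\subset X$ as above we have the exact sequence
\[1\to\Delta\to\pi_1(U)\to G_k\to1 .\]
By a point of $\tilde X$ we mean a closed point. The points of $X$ or $\tilde X$ which do not lie over $U$ are the cusps. For $\tilde x\in\tilde X$, let $D_{\tilde x}\subset\pi_1(U)$ be its stabilizer and $I_{\tilde x}=D_{\tilde x}\cap\Delta$. The group $I_{\tilde x}$ is trivial unless $\tilde x$ is a cusp.

We use the following standard facts \cite[Section~3]{St}. Inertia groups of distinct cusps meet trivially, and for a cusp $\tilde x$ the group $D_{\tilde x}$ is the normalizer of $I_{\tilde x}$. If $\tilde x$ lies above a rational cusp $x$ with local parameter $\tau$, then $D_{\tilde x}\cong G_{k((\tau))}$. The sections of $D_{\tilde x}\to G_k$, up to conjugation by $I_{\tilde x}$, then form a torsor $\sT_x$ under $\widehat{k^\times}$.

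For a section $s$, let $\Fix(s)$ be the set of points of $\tilde X$ fixed by $s(G_k)$. This is the set $X(U_\rho)(k)$ of \cite{EH}, where $\rho$ is the fibre functor attached to $s$. A \emph{neighbourhood} of $s$ is a finite \'etale covering of $U$ given by an open subgroup containing $s(G_k)$. The pro-curve $\tilde X$ is the limit of the compactified neighbourhoods over $\bar k$, and the neighbourhoods which are Galois over $\bar U$ are cofinal.

\begin{conj}[Grothendieck]
If $k$ is finitely generated over $\Q$, then $\#\Fix(s)=1$ for every section $s$.
\end{conj}

We refer to the inequality $\#\Fix(s)\le1$ as \emph{uniqueness}. Consider the map
\begin{equation}\label{eq:map}
U(k)\ \sqcup\coprod_{x\in(X\setminus U)(k)}\sT_x\ \longrightarrow\ \{\text{sections}\}/\Delta .
\end{equation}
The packet $\sP_x$ is the image of $\sT_x$. The left side is the set of $\Delta$-conjugacy classes of pairs $(s,\tilde x)$ with $\tilde x\in\Fix(s)$, and the map forgets $\tilde x$. So uniqueness implies that \eqref{eq:map} is injective. Likewise, if no section fixes two cusps, then \eqref{eq:map} is injective on $\coprod\sT_x$.

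Section \ref{sec:u} relies on the following three theorems.

\begin{thm}[Mochizuki, {\cite[Theorems A and C]{Mo}}]\label{thm:mo}
Let $F$ be finitely generated over $\Q$ and let $X/F$ be a projective curve of genus $\ge2$. Let $1\to P\to\Pi\to G_F\to1$ be its geometrically pro-$2$ fundamental group.
\begin{itemize}
\item[(a)] Every automorphism of $\Pi$ over $G_F$ is induced, up to conjugation by $P$, by an $F$-automorphism of $X$.
\item[(b)] Distinct points of $X(F)$ give sections of $\Pi$ which are not conjugate under $P$.
\end{itemize}
\end{thm}

\begin{thm}[Faltings, {\cite[Chapter VI]{FW}}]\label{thm:fa}
For an abelian variety $A$ over a finitely generated field $F$, the $G_F$-module $T_\ell A\otimes\Q_\ell$ is semisimple.
\end{thm}

\begin{thm}[Hoshi--Mochizuki, {\cite[Theorem C]{HM}}]\label{thm:hm}
For a hyperbolic curve over any field $k$ of characteristic $0$, the kernel of $G_k\to{\rm Out}(\Delta)$ acts trivially on $\bar\Q$.
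\end{thm}

\section{The packets over an arbitrary field}\label{sec:p}

\begin{thm}\label{thm:packets}
Let $k$ be any field of characteristic $0$ and $k_0=k\cap\bar\Q$. The following are equivalent.
\begin{itemize}
\item[(a)] The field $k_0$ is neither algebraically closed nor real closed.
\item[(b)] No section of a hyperbolic curve over $k$ fixes two distinct cusps of $\tilde X$.
\item[(c)] For every hyperbolic curve over $k$, the packets are pairwise disjoint and the maps $\sT_x\to\sP_x$ are bijective.
\end{itemize}
\end{thm}

The main point is the next proposition.

\begin{prop}\label{prop:div}
Suppose that a section $s$ of a hyperbolic curve $U/k$ fixes two distinct cusps $\tilde x,\tilde y$. Then for every $w\in\bar\Q^\times$ there is a finite extension of $k_0$ in which $w$ is an $n$-th power for all $n\ge1$.
\end{prop}

The conclusion is not affected by a finite extension of $k$, and we may replace $U$ by a neighbourhood of $s$. The number of cusps is unbounded among the neighbourhoods \cite[Lemma~9]{St}. So we assume that $U$ has at least four cusps, all rational, and that $\tilde x,\tilde y$ lie above distinct cusps $x,y$. Put $V=U\cup\{y\}$. Let $K=k((\tau))$ be the completion of $k(X)$ at $x$, and let $m\in V(K)$ be the tautological point.

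\begin{lem}\label{lem:move}
There is an algebraic extension $L$ of $K$ with $L\cap\bar k=k$ such that the curve $U_m=V_L\setminus\{m\}$ has a section $s'$ which fixes a cusp above $x$ and a cusp above $m$.
\end{lem}
\begin{proof}
The isomorphism $D_{\tilde x}\cong G_K$ turns $s$ into a section of $G_K\to G_k$. Let $L$ be the fixed field of its image. Then $G_L\to G_k$ is an isomorphism, so $L\cap\bar k=k$. By construction, the homomorphism $G_L\to\pi_1(V)$ defined by $m$ is the composite of $s$ with $\pi_1(U)\to\pi_1(V)$. As $s$ fixes $\tilde y$, this composite is also the homomorphism defined by $y\in V(k)$.

Let $\sU$ be the complement of the diagonal in $V\times V$, viewed over $V$ by the second projection. Its fibres at $y$ and at $m$ are $U$ and $U_m$. The homotopy sequence
\[1\to\Delta\to\pi_1(\sU)\to\pi_1(V)\to1\]
is exact \cite[Proposition~2.2]{MT}. So the fundamental group of the fibre at a field-valued point is the pull-back of $\pi_1(\sU)$ along the homomorphism defined by that point. We obtain an isomorphism $\pi_1(U)\cong\pi_1(U_m)$ over $G_k\cong G_L$.

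The inertia groups along $\{x\}\times V$ and along the diagonal form two conjugacy classes of subgroups of $\Delta$. In every fibre they are the inertia groups of the corresponding cusps. Hence our isomorphism matches the inertia groups above $x$ and $y$ with those above $x$ and $m$. A section fixes a cusp if and only if it normalizes its inertia group, so the image $s'$ of $s$ is as required.
\end{proof}

\begin{lem}\label{lem:cover}
Let $w\in\bar\Q\setminus\{0,1\}$. There are a finite extension $K'$ of $K$ containing $w$, a projective curve $Y/K'$, a finite map $Y\to X_{K'}$ which is \'etale over $V_{K'}\setminus\{m\}$, and distinct points $P_\infty,P_0,P_1,P_w\in Y(K')$, with the following properties.
\begin{itemize}
\item[(i)] $P_\infty$ is the only point above $x$, and $P_0,P_1,P_w$ lie above $m$.
\item[(ii)] For every $n$ there is a class $\xi\in H^1(Y\setminus\{P_1,P_w\},\mu_n)$ whose values in $K'^\times/K'^{\times n}$ at $P_\infty$ and $P_0$ are $1$ and $w$.
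\end{itemize}
\end{lem}
\begin{proof}
Belyi's algorithm \cite{Be} uses only polynomials. It gives a nonconstant $h\in\Q[T]$ such that $h(0)$, $h(1)$, $h(w)$ and all finite critical values of $h$ lie in $\{0,1\}$. Then $f=4h(1-h)$ is branched only over $0,1,\infty$, and
\[f(0)=f(1)=f(w)=0 .\]

Let $\sX$ be the blow-up of $X\times\Spec k[[\tau]]$ at the point $x$ of the special fibre. The cusps of $V$ and the point $m$ extend to disjoint sections, which make $\sX$ a stable marked curve. Its special fibre is $X\cup E$ with $E\cong\P^1$. We choose the coordinate on $E$ in which $x$, $m$ and the node are $\infty$, $0$ and $1$.

We build a covering of this special fibre over $\bar k$. Over $E$ we take $f:E'=\P^1\to E$. Let $z\ne x$ be a cusp of $V$. For $\nu\in f^{-1}(1)$, with ramification index $e_\nu$, choose a cyclic covering $X_\nu\to\bar X$ of degree $e_\nu$, totally ramified at $x$ and $z$ and \'etale elsewhere. It exists because ${\rm Pic}^0(\bar X)$ is divisible. Glue the point of $X_\nu$ above $x$ to $\nu\in E'$. The resulting connected nodal curve $Y_0$ is an admissible covering of the special fibre: away from the nodes it is branched only over marked points, and the two branches at each node have the same ramification index.

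In characteristic $0$, every admissible covering of the special fibre lifts to an admissible covering of $\sX$ after a finite extension of the base \cite{We}. So there is a finite extension $R'=k'[[\tau']]$ of $k[[\tau]]$, with $w\in k'$, and a covering $\sY\to\sX_{R'}$ whose special fibre is a model of $Y_0$ over $k'$, again written $Y_0$. Let $Y/K'$ be its generic fibre. The reduced preimages of the marked sections are \'etale over $R'$ and lie in the smooth locus. We let $P_\infty,P_0,P_1,P_w$ be the sections in these preimages through the points $\infty,0,1,w$ of $E'$. Then (i) holds, because $f$ is a polynomial.

Let $\sY^\circ$ and $Y_0^\circ$ be the complements of $P_1\cup P_w$. There is an exact Gysin sequence
\[0\to H^1(\sY,\mu_n)\to H^1(\sY^\circ,\mu_n)\to(\Z/n)^2\to H^2(\sY,\mu_n),\]
and a compatible one for $Y_0$. By proper base change and the five lemma, $H^1(\sY^\circ,\mu_n)\cong H^1(Y_0^\circ,\mu_n)$. Each $X_\nu$ meets the rest of $Y_0$ in a single point. So the function $u=(T-w)/(T-1)$ on $E'$ extends, by constants on the $X_\nu$, to a unit on $Y_0^\circ$. Let $\xi$ be the lift of its Kummer class to $\sY^\circ$. The values of $\xi$ along $P_\infty$ and $P_0$ lie in $H^1(R',\mu_n)=k'^\times/k'^{\times n}$, and they are $u(\infty)=1$ and $u(0)=w$.
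\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:div}]
We may assume $w\ne1$. Take $L$ and $s'$ from Lemma \ref{lem:move}, and $Y$ from Lemma \ref{lem:cover}. Choose a finite extension $L'$ of $L$, containing $K'$, such that $s'(G_{L'})$ acts trivially on the geometric fibre of the \'etale covering $Y'\to U_{m,L'}$ induced by $Y$. Then every conjugate of $s'|_{G_{L'}}$ under the geometric fundamental group of $U_m$ is a section for $Y'$.

The geometric fundamental group permutes the cusps above $m$ transitively. So one of these conjugates fixes a cusp above $P_0$. It also fixes a cusp above $x$, which by (i) lies above $P_\infty$. Hence $P_0$ and $P_\infty$ define the same class of sections of the curve $Y_{L'}\setminus\{P_1,P_w\}$. The value of a class in $H^1(-,\mu_n)$ at a rational point depends only on the associated class of sections. By (ii), $w$ is therefore an $n$-th power in $L'$ for every $n$. These roots lie in $L'\cap\bar\Q$, which is finite over $L\cap\bar\Q=k_0$.
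\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packets}]
Assume (a). Then $k_0(\sqrt{-1})\ne\bar\Q$. So some finite extension $M$ of $k_0(\sqrt{-1})$ has a cyclic extension of prime degree $p$, and we may assume $\mu_p\subset M$. By Kummer theory there is a $w\in M^\times$ which is not a $p$-th power in $M$. Since $\sqrt{-1}\in M$, the polynomial $T^{p^n}-w$ is irreducible over $M$ for all $n$. Thus no finite extension of $k_0$ contains a $p^n$-th root of $w$ for all $n$, and Proposition \ref{prop:div} gives (b).

We saw in section \ref{sec:g} that (b) implies (c).

Assume that (a) fails. For a suitable embedding $\bar\Q\subset\mathbb C$, the group $G_{k_0}$ is trivial or generated by complex conjugation. On $\P^1\setminus\{0,1,\infty\}$, the interval $(0,1)$ is then a $G_{k_0}$-invariant path between rational tangential base points at $0$ and at $1$. The group $G_k$ acts on paths through $G_{k_0}$. So $\sP_0\cap\sP_1\ne\emptyset$ over $k$, and (c) fails.
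\end{proof}

\begin{cor}
Let $U$ be a hyperbolic curve over any field $k$ of characteristic $0$.
\begin{itemize}
\item[(i)] For distinct cusps $\tilde x,\tilde y$, the image of $D_{\tilde x}\cap D_{\tilde y}$ in $G_\Q$ has order at most $2$.
\item[(ii)] If $k$ is countable and satisfies {\rm (a)}, then a packet has the cardinality of the continuum if and only if $\widehat{k^\times}$ is infinite.
\end{itemize}
\end{cor}
\begin{proof}
The group in (i) meets $\Delta$ trivially. It is thus the image of a section over an algebraic extension $k'$ of $k$, and this section fixes two cusps. So $[\bar\Q:k'\cap\bar\Q]\le2$. For (ii), if the projective system $(k^\times/k^{\times n})$ is stationary, then its limit is finite \cite[Theorem~4]{St}. Otherwise its limit has the cardinality of the continuum.
\end{proof}

\section{Fixed subgroups of pro-$2$ surface groups}\label{sec:f}

Let $P$ be the pro-$2$ completion of the fundamental group of a closed oriented surface of genus $g\ge2$. Subgroups of $P$ are closed unless we say otherwise. We write $\langle\dots\rangle$ for the closed subgroup generated, $\Phi$ for the Frattini subgroup, and $a^\delta=\delta^{-1}a\delta$.

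\begin{eig}\label{eig}
The following facts are standard; see \cite[I.4]{Se1} for the cohomological background.

(a) An open subgroup $H$ is again a pro-$2$ surface group, and $H_1(H,\Z_2)$ is free of rank $(2g-2)[P:H]+2$. A subgroup of infinite index is free pro-$2$. In particular, subgroups with at most three generators are free. It follows that the centralizer of a nontrivial element is procyclic, and that roots are unique.

(b) For a subgroup $E$ one has $H_1(E,\F_2)=\varprojlim H_1(H,\F_2)$, where $H$ runs through the open subgroups containing $E$. So if $E$ is finitely generated and free, then for all small such $H$ the map $H_1(E,-)\to H_1(H,-)$ is injective with coefficients in $\F_2$, hence also in $\Z_2$.

(c) For $H$ open, the intersection form $(a\cdot b)_H$ on $H_1(H,\F_2)$ is alternating and nondegenerate. It is dual to the cup product, so it is preserved by all automorphisms of $H$. For $H'\subset H$ open, $a\in H$ and $b\in H'$, the projection formula reads
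\begin{equation}\label{eq:proj}
(a\cdot b)_H=\sum_{\delta\in\langle a\rangle\backslash H/H'}\big((a^\delta)^{e(\delta)}\cdot b\big)_{H'},
\end{equation}
where $e(\delta)$ is the least positive integer with $(a^\delta)^{e(\delta)}\in H'$.

(d) The profinite group $\Aut(P)$ has an open pro-$2$ subgroup.
\end{eig}

\begin{thm}\label{thm:fg}
Let $N\subset\Aut(P)$ be a closed subgroup. Assume that for every open $H\subset P$ the stabilizer of $H$ in $N$ acts semisimply on $H_1(H,\Q_2)$. Let $Z_0$ be the abstract group of elements of $P$ with finite $N$-orbit, and let $Z$ be its closure. Then $Z$ is topologically finitely generated.
\end{thm}

If $Z$ is abelian, then it is procyclic. So we assume for the rest of this section that $Z_0$ is not abelian. We denote by $N'$ an open subgroup of $N$, which we shrink as needed. Semisimplicity in characteristic $0$ passes to open subgroups. By the uniqueness of roots, $Z_0$ contains the centralizer of each of its nontrivial elements.

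\begin{lem}\label{lem:twist}
Let $a,b\in Z_0\setminus\{1\}$ and $\delta\in P$. If the double coset $\langle a\rangle\delta\langle b\rangle$ is stable under some $N'$, then $\delta\in Z_0$.
\end{lem}
\begin{proof}
We first prove the following claim.

$(*)$ \emph{Let $C$ be the centralizer of a nontrivial element of $Z_0$, and let $u\in P$. If for all $n\in N'$ we have $n(u)=c_nuc_n^{-1}$ with $c_n\in C$, then $u\in Z_0$.}

We may assume $u\notin C$. Write $C=\langle c\rangle$ and $c_n=c^{\alpha(n)}$ with $\alpha(n)\in\Z_2$. Choose $z\in Z_0\setminus C$, and let $N'$ fix $c$ and $z$. We show that $\alpha$ vanishes on an open subgroup. Replacing $z$ and $u$ by their $2^j$-th powers for large $j$, we may assume $c\notin\langle z,u\rangle$.

If $u\in\langle c,z\rangle$, then $n(u)=u$, so $c_n$ commutes with $u$. If $z\in\langle c,u\rangle$, then $z=n(z)=c_nzc_n^{-1}$. In both cases $c_n=1$. Otherwise $c,z,u$ is a minimal generating set, hence a basis, of the free group $E=\langle c,z,u\rangle$. Let $E'$ be the kernel of the map $E\to\Z/2$ sending $c$ to $0$ and $z,u$ to $1$. In $H_1(E',\Z_2)$ the class $v=[c]-[zcz^{-1}]$ is nonzero and fixed by $N'$, and
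\[n[uz^{-1}]=[uz^{-1}]+\alpha(n)v .\]
By \ref{eig}(b), $H_1(E',\Z_2)$ injects into $H_1(H,\Z_2)$ for some open $H\supset E'$. We let $N'$ stabilize $H$. Semisimplicity then forces $\alpha=0$ on $N'$. This proves $(*)$.

Now let $N'$ fix $a$ and $b$, and put $b'=\delta b\delta^{-1}$. Each $n\in N'$ conjugates $b'$ by an element of $\langle a\rangle$. By $(*)$ we have $b'\in Z_0$, and we let $N'$ fix $b'$. Then $c_n=n(\delta)\delta^{-1}$ centralizes $b'$. Choose $z\in Z_0$ not commuting with $b$, and let $N'$ fix $z$. The element $u=\delta z\delta^{-1}$ satisfies $n(u)=c_nuc_n^{-1}$. By $(*)$ again we may assume that $N'$ fixes $u$. Then $c_n$ commutes with $b'$ and with $u$, which do not commute with each other. So $c_n=1$.
\end{proof}

\begin{lem}\label{lem:orth}
Let $H$ be open, and let $\delta\in P$ normalize $H$, with $\delta H\cap Z=\emptyset$. Then $(a^\delta\cdot b)_H=0$ for all $a,b\in Z\cap H$.
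\end{lem}
\begin{proof}
By density we may assume $a,b\in Z_0\setminus\{1\}$. Put $A=\langle a\rangle$ and $B=\langle b\rangle$. Choose $N'$ to be a pro-$2$ group which fixes $a$ and $b$ and stabilizes $H$ and $\delta H$. For $W\subset H$ open and characteristic in $P$, the group $N'$ acts on the finite set $S_W=A\backslash\delta H/BW$.

Suppose that it has a fixed point in every $S_W$. By compactness, some double coset $A\delta'B$ with $\delta'\in\delta H$ is then stable under $N'$. Lemma \ref{lem:twist} gives $\delta'\in Z$, a contradiction. So for some $W$ all orbits of $N'$ on $S_W$ have even size. By \eqref{eq:proj},
\[(a^\delta\cdot b)_H=\sum_{\delta'\in S_W}\big((a^{\delta'})^{e(\delta')}\cdot b\big)_{BW}.\]
The summand is constant on $N'$-orbits, so the sum vanishes in $\F_2$.
\end{proof}

For $H$ open, let $\rk(H)$ be the rank of the intersection form on the image of $Z\cap H$ in $H_1(H,\F_2)$, and let $i(H)=[Z:Z\cap H]$.

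\begin{lem}\label{lem:upper}
For every open $H$ one has $\rk(H)\le(2g-2)\,i(H)+4$.
\end{lem}
\begin{proof}
We first show that $(\rk(H)-4)/i(H)$ does not decrease when $H$ is replaced by a subgroup $H'$ of index $2$. For $\delta\in H\setminus H'$ and $a,b\in H'$, formula \eqref{eq:proj} says
\[(a\cdot b)_H=(a\cdot b)_{H'}+(a^\delta\cdot b)_{H'} .\]
If $Z\cap H\subset H'$, then the last term vanishes for $a,b\in Z\cap H$ by Lemma \ref{lem:orth}. So $\rk(H')=\rk(H)$ and $i(H')=i(H)$.

Otherwise $i(H')=2i(H)$, and we can take $\delta\in Z$. There are $t\ge\rk(H)-2$ elements $a_1,\dots,a_t\in Z\cap H'$ whose intersection matrix $M$ in $H$ is invertible. The intersection matrix of the $a_i$ and the $a_i^\delta$ in $H'$ has the form $\left(\begin{smallmatrix}M_1&M_2\\M_2&M_1\end{smallmatrix}\right)$ with $M_1+M_2=M$. Its determinant is $\det(M)^2\neq0$. Thus $\rk(H')-4\ge2(\rk(H)-4)$.

It is therefore enough to treat a subgroup $H$ which is normal in $P$. By Lemma \ref{lem:orth}, the images of the groups $(Z\cap H)^\delta$, for $\delta\in ZH\backslash P$, are pairwise orthogonal in $H_1(H,\F_2)$. The form has rank $\rk(H)$ on each of them. Hence
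\[[P:ZH]\,\rk(H)\le(2g-2)[P:H]+2 ,\]
and we conclude by $[P:H]=[P:ZH]\,i(H)$.
\end{proof}

The next lemma is where the prime $2$ is essential.

\begin{lem}\label{lem:lower}
Let $H\supset Z$ be open. Suppose that the image of $Z$ in $H_1(H,\F_2)$ contains a totally isotropic subspace of dimension $r\ge1$. Then $\rk(H')\ge r-2$ for some $H'\subset H$ of index $2$.
\end{lem}
\begin{proof}
Let $S$ be a closed surface with pro-$2$ fundamental group $H$. Remove an open disc, and let $\pi$ be the fundamental group of the rest, based on the boundary. We use Turaev's pairing $\lambda:\pi\times\pi\to\F_2[\pi]$; see \cite{Tu}, or \cite[Sections~2.2 and~3]{Mas}, where $\eta(a,b)=\lambda(a,b)b$. The element $\lambda(a,b)$ is the sum, over the intersection points $p$ of $a$ with a push-off of $b$, of the loops which follow $a$ up to $p$ and return backwards along $b$. If the bar denotes the involution induced by $\gamma\mapsto\gamma^{-1}$, then
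\begin{gather}
\begin{aligned}
\lambda(aa',b)&=\lambda(a,b)+a\lambda(a',b),\\
\lambda(a,bb')&=\lambda(a,b)+\lambda(a,b')b^{-1},
\end{aligned}\label{eq:fox}\\
\lambda(a,b)+\overline{\lambda(b,a)}=(a+1)(b^{-1}+1).\label{eq:skew}
\end{gather}
If $a,b$ lie in a subgroup of finite index, the intersection number of their lifts to the corresponding covering is the sum of the coefficients in $\lambda(a,b)$ of the elements of that subgroup.

Choose elements of $Z$ which map to a basis of the isotropic subspace. Approximate them modulo $\Phi(\Phi(H))$ by $a_1,\dots,a_r\in\pi$. This does not change the class in $H_1(H',\F_2)$ of any word lying in a subgroup $H'$ of index $2$. Let $\Lambda\subset\pi$ be the abstract group generated by the $a_i$. By isotropy, $\lambda(\Lambda,\Lambda)$ lies in the augmentation ideal.

Extend each $\epsilon\in H^1(S,\F_2)$ linearly to $\F_2[\pi]$, and put $T_\epsilon(a,b)=\epsilon(\lambda(a,b))$. This is linear in $\epsilon$. It is biadditive on $\Lambda$ by \eqref{eq:fox}, and symmetric by \eqref{eq:skew}. Again by \eqref{eq:skew}, $\lambda(a,a)+a$ is invariant under the bar. As $\pi$ is torsion free, this element is a combination of $1$ and of terms $\gamma+\gamma^{-1}$, all of which are killed by $\epsilon$. So
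\[T_\epsilon(a,a)=\epsilon(a).\]

Choose a linear map $\xi\mapsto\epsilon(\xi)$ from $\F_2^r$ to $H^1(S,\F_2)$ with $\epsilon(\xi)(a_i)=\xi_i$. Then $T(\xi)=(T_{\epsilon(\xi)}(a_i,a_j))$ is a symmetric matrix of linear forms with diagonal $\xi_1,\dots,\xi_r$. In characteristic $2$, only the involutions contribute to the determinant of a symmetric matrix, and each involution other than the identity contributes a multiple of the square of a linear form. Hence the coefficient of $\xi_1\cdots\xi_r$ in the polynomial $\det T(\xi)$ is $1$. Every other monomial of degree $r$ misses a variable. As in the proof of the Chevalley--Warning theorem, we get $\sum_{\xi\in\F_2^r}\det T(\xi)=1$.

So $T_\epsilon$ is nondegenerate on $\F_2^r$ for some $\epsilon\ne0$, and it has rank at least $r-2$ on the hyperplane $\epsilon=0$. Put $H'=\ker\epsilon$. For $a,b\in\Lambda$ with $\epsilon(a)=\epsilon(b)=0$ we have
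\[(a\cdot b)_{H'}=(a\cdot b)_H+T_\epsilon(a,b)=T_\epsilon(a,b).\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
In Lemma \ref{lem:lower} we have $i(H')\le2$, so $\rk(H')\le4g$ by Lemma \ref{lem:upper}, and $r\le4g+2$. An alternating space has a totally isotropic subspace of at least half its dimension. Thus for every open $H\supset Z$, the image of $Z$ in $H_1(H,\F_2)$ has dimension at most $8g+4$. By \ref{eig}(b), the same bound holds for $H_1(Z,\F_2)$.
\end{proof}

\section{Subgroups stable under Frobenius}\label{sec:fr}

\begin{thm}\label{thm:frob}
Let $C$ be a pointed projective curve of genus $\ge2$ over $\F_q$, with $q$ odd. Let $P$ be its geometric pro-$2$ fundamental group and $\phi\in\Aut(P)$ the Frobenius. Then every nontrivial finitely generated closed subgroup $Z\subset P$ with $\phi(Z)=Z$ is open.
\end{thm}

We need a bound on multiplicities. The argument is that of \cite{DV}; see also \cite{Se2}.

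\begin{lem}\label{lem:dv}
For a projective curve of genus $g$ over $\F_q$ and any $j\ge1$, each eigenvalue of Frobenius on $H_1$ has multiplicity at most $4g/j+4q^{j/2}$.
\end{lem}
\begin{proof}
Write the eigenvalues as $\sqrt q\,\omega_i$ with $|\omega_i|=1$. The numbers $S_r=\sum_i\omega_i^r$ are real. The number of points over $\F_{q^r}$ is nonnegative, so $S_r\le2q^{r/2}$. For $|\omega|=1$ put
\[\Psi(\omega)=\sum_i\Big|\sum_{r=0}^{j-1}(\omega_i/\omega)^r\Big|^2=2gj+2\sum_{r=1}^{j-1}(j-r)S_r\,{\rm Re}(\omega^r).\]
If $\omega$ occurs $e$ times among the $\omega_i$, then
\[ej^2\le\Psi(\omega)+\Psi(1)=4gj+2\sum_{r=1}^{j-1}(j-r)S_r\big(1+{\rm Re}(\omega^r)\big)\le4gj+4j^2q^{j/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
Suppose that $Z$ has infinite index, and let it have $r$ generators. By \ref{eig}(b) there is an open $H\supset Z$ in whose homology $H_1(H,\F_2)$ some $z\in Z$ is nonzero. Shrinking $H$, we may assume that $d=\dim H_1(H,\F_2)$ satisfies $d>r+1$ and
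\begin{equation}\label{eq:gs}
d+r+2\le(d-r-1)^2/4 .
\end{equation}
Extend $\F_q$ so that $\phi$ stabilizes $H$ and acts trivially on $H_1(H,\F_2)$. Choose generators $x_1,\dots,x_d$ of $H$, and $z'\in H$ with $(z\cdot z')_H=1$.

Let $Q$ be the quotient of $H$ by the closed normal subgroup generated by $Z$, $z'$ and the elements $\phi(x_i)x_i^{-1}\in\Phi(H)$. Then $\phi$ induces the identity on $Q$. Moreover $\dim H^1(Q,\F_2)\ge d-r-1$ and $\dim H^2(Q,\F_2)\le d+r+2$. By the Golod--Shafarevich theorem \cite[I, Appendix~2]{Se1}, a nontrivial finite $2$-group has $\dim H^2>(\dim H^1)^2/4$. So $Q$ is infinite by \eqref{eq:gs}.

Let $\Gamma=H/W$ be a finite quotient of $Q$. The group $W$ is stable under $\phi$, so it defines a curve over $\F_q$, of genus at most $d|\Gamma|$. On its Tate module $H_1(W,\Z_2)$, Frobenius commutes with $\Gamma$. We have $Z\subset W$ and $z'\in W$, and \eqref{eq:proj} gives
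\[\sum_{\delta\in\Gamma}(z^\delta\cdot z')_W=1 .\]
Thus the $\Gamma$-linear map $\F_2[\Gamma]\to H_1(W,\F_2)$ sending $1$ to $[z]$ does not vanish on the norm element. This element spans the socle of $\F_2[\Gamma]$, so the map is injective.

Consequently the $\Gamma$-translates of the image of $H_1(Z,\Q_2)$ span a $\phi$-stable subspace of $H_1(W,\Q_2)$ of dimension at least $|\Gamma|$. The eigenvalues of $\phi$ on it are among the at most $r$ eigenvalues of $\phi$ on $H_1(Z,\Q_2)$. So one of them has multiplicity at least $|\Gamma|/r$. Lemma \ref{lem:dv} with $j=8dr$ gives $|\Gamma|\le8rq^{4dr}$. This is impossible, as $Q$ is infinite.
\end{proof}

\section{Uniqueness over Galois extensions}\label{sec:u}

\begin{thm}\label{thm:unique}
Let $k$ be a Galois extension, possibly infinite, of a field finitely generated over $\Q$.
\begin{itemize}
\item[(i)] If a section $s$ of a hyperbolic curve $U/k$ satisfies $\#\Fix(s)\ge2$, then $s(G_k)$ centralizes $\Delta$.
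\item[(ii)] One has $\#\Fix(s)\le1$ for all sections of all hyperbolic curves over $k$ if and only if $\bar\Q\not\subset k$.
\end{itemize}
\end{thm}

We use repeatedly that the automorphism group of a projective curve of genus $\ge2$ over $\bar k$ acts faithfully on $H_1(-,\Z_2)$.

\begin{prop}\label{prop:normal}
Let $F$ be finitely generated over $\Q$, let $X/F$ be a projective curve of genus $\ge2$, and let $x\ne y$ be points of $X(F)$. Let $N$ be a closed normal subgroup of $G_F$ which fixes an \'etale path $\gamma$ from $x$ to $y$ on $\bar X$.
\begin{itemize}
\item[(a)] The group $N$ fixes a nontrivial element of $\pi_1(\bar X,x)$.
\item[(b)] For $n\in N$ there is a unique automorphism $\rho_X(n)$ of $\bar X$ which acts on $H_1(\bar X,\Z_2)$ as $n$ does. It fixes $x$ and $y$.
\end{itemize}
\end{prop}
\begin{proof}
Let $P$ be the maximal pro-$2$ quotient of $\pi_1(\bar X,x)$, with its action of $G_F$. As $N$ is normal, it fixes $\sigma(\gamma)$ for every $\sigma\in G_F$. Hence it fixes the loops $\gamma^{-1}\sigma(\gamma)$. By Theorem \ref{thm:mo}(b), one of these loops is nontrivial in $P$. This proves (a).

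Let $Z_0\subset P$ be the group of elements with finite $N$-orbit, and $Z$ its closure. Then $Z$ is nontrivial and stable under $G_F$. For $H\subset P$ open, the stabilizer $G'$ of $H$ in $G_F$ is open, and $H_1(H,\Z_2)$ is the Tate module of a Jacobian over the fixed field of $G'$. By Theorem \ref{thm:fa} and Clifford's theorem, the normal subgroup $N\cap G'$ acts semisimply on $H_1(H,\Q_2)$. So $Z$ is finitely generated, by Theorem \ref{thm:fg}.

Extend $(X,x)$ to a smooth projective pointed family over a normal scheme of finite type over $\Z[1/2]$ with function field $F$, and choose a closed point of this scheme. By the specialization theorem \cite[X and XIII]{SGA1}, $P$ is the geometric pro-$2$ fundamental group of the fibre at that point, and Frobenius acts on it as an element of $G_F$. So $Z$ is open, by Theorem \ref{thm:frob}.

Finitely many elements of $Z_0$ generate $Z$. Thus an open subgroup of $N$ acts trivially on $Z$, and hence on $P$ by the uniqueness of roots. The image of $N$ in $\Aut(P)$ is therefore finite. Being normalized by $G_F$, it is centralized by an open subgroup $G_{F'}$.

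Each $n\in N$ now defines an automorphism $(n,{\rm id})$ of $P\rtimes G_{F'}$ which preserves the section attached to $x$. By Theorem \ref{thm:mo}(a) it comes from an automorphism $\rho_X(n)$ of $X_{F'}$, and $\rho_X(n)$ fixes $x$ by Theorem \ref{thm:mo}(b). This automorphism is determined by its action on $H_1$. Exchanging $x$ and $y$, we see that it also fixes $y$.
\end{proof}

\begin{prop}\label{prop:trivial}
Let $k$ be as in Theorem \ref{thm:unique} and let $X/k$ be a projective curve of genus $\ge2$. Let $s$ be a section for $X$ which fixes two points with distinct images in $X$. Then $G_k$ acts trivially on $H_1(\bar X,\Z_2)$.
\end{prop}
\begin{proof}
Let $Y$ be a neighbourhood of $s$. Two points of $\Fix(s)$ with distinct images in $Y$ define two points of $Y(k)$ and a $G_k$-invariant path between them. The curve and the two points descend to a finitely generated field over which $k$ is Galois. So Proposition \ref{prop:normal} applies with $N=G_k$.

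By part (a), $s(G_k)$ centralizes a nontrivial element of $\Delta$. Since $\Delta$ is torsion free and acts freely on $\tilde X$, the set $\Fix(s)$ is infinite. By part (b), we get a homomorphism $\rho_Y:G_k\to\Aut(\bar Y)$ whose image fixes the image in $Y$ of every point of $\Fix(s)$. For a transition map $f:Y'\to Y$, the morphisms $f\circ\rho_{Y'}(n)$ and $\rho_Y(n)\circ f$ agree on $H_1$ and at one point, so they are equal. In the limit we obtain automorphisms $\rho(n)$ of $\tilde X$ over $\bar k$ which fix $\Fix(s)$ pointwise.

It remains to show that $\rho_X$ is trivial. If not, choose $n$ such that $\rho_X(n)$ has prime order $p$. Then $\rho(n)^p$ lies in $\Delta$ and has a fixed point, so $\rho(n)$ has order $p$. Choose $\tilde x,\tilde y,\tilde z\in\Fix(s)$ and a neighbourhood $Y$ in which they have distinct images. Let $C$ be the quotient of $\bar Y$ by $\rho_Y(n)$, and let $x,y,z\in C$ be the three images. They are distinct branch points of $\bar Y\to C$. The covering $\tilde X\to C$ is Galois, and the inertia groups of $\tilde x$ and of $\tilde y$ are both generated by $\rho(n)$.

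On the other hand, there is a cyclic covering $C'\to C$ of degree $p$ branched exactly at $x$ and $z$. By Abhyankar's lemma it becomes \'etale over $\bar Y$, so it is a quotient of $\tilde X\to C$. In its Galois group the inertia group above $x$ is nontrivial and the one above $y$ is trivial. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
(i) Consider the neighbourhoods $V$ of $s$ which are Galois over $\bar U$, and whose compactification $Y$ has genus $\ge2$ and separates two given points of $\Fix(s)$. They are cofinal. Proposition \ref{prop:trivial} applies to the section induced for $Y$, so $G_k$ acts trivially on $H_1(\bar Y,\Z_2)$. The group $\Delta/\pi_1(\bar V)$ acts faithfully on this module, so it is centralized by $s(G_k)$. In the limit, $s(G_k)$ centralizes $\Delta$.

(ii) If some section has two fixed points, then $G_k\to{\rm Out}(\Delta)$ is trivial by (i), and $\bar\Q\subset k$ by Theorem \ref{thm:hm}. Conversely, suppose $\bar\Q\subset k$, and let $U$ be defined over $\bar\Q$. Then $\pi_1(U_k)=\Delta\times G_k$, and the section $1\times G_k$ fixes all points above $U(\bar\Q)$.
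\end{proof}

\begin{cor}
Let $k$ be a subfield of a Galois extension $k'$ of a finitely generated field, with $\bar\Q\not\subset k'$. Then for every hyperbolic curve over $k$, each section has at most one fixed point, and the map \eqref{eq:map} is injective. This applies to every Galois extension $k\ne\bar\Q$ of a number field.
\end{cor}
\begin{proof}
Two fixed points of a section over $k$ give two fixed points of its base change to $k'$. Apply Theorem \ref{thm:unique}(ii).
\end{proof}

\section{Remarks on the remaining cases}\label{sec:r}

\begin{rmk}
Over $\R$, the map $\sT_x\to\sP_x$ itself need not be injective. For a real elliptic curve with its origin removed, the two elements of $\sT_0$ are the two real tangent directions. They are joined by a real arc, so they give the same class of sections. The injectivity in \cite[Corollary~6.9]{EH}, whose proof uses the uniqueness of the fixed point, thus needs a hypothesis on $k$. Theorem \ref{thm:packets} supplies one.
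\end{rmk}

\begin{rmk}
Theorem \ref{thm:packets} does not extend from cusps to all points. Over $k=\Q((t))$, the points $2$ and $2+t$ of $\P^1\setminus\{0,1,\infty\}$ have the same section, and the section of the point $t$ lies in $\sP_0$. So no condition on $k\cap\bar\Q$ alone can give uniqueness in general.
\end{rmk}

\begin{rmk}
It is natural to ask whether uniqueness holds over every subfield $k\subset\bar\Q$ with $[\bar\Q:k]>2$. We have proved this for pairs of cusps over all such $k$, and for all pairs of points when the Galois closure of $k$ over some number field is not $\bar\Q$. We do not know the answer in the other cases. The proof in section \ref{sec:u} needs $G_k$ to be normal in two places: to produce an invariant loop from an invariant path, and to make the group of such loops stable under Frobenius.
\end{rmk}

\end{document}
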